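\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}

\title{\large\textbf{Classification of upper motives of semisimple groups\\
in inner type $A$ and at odd primes\\[2mm]
Classification des motifs supérieurs des groupes semi-simples\\
en type $A$ intérieur et aux premiers impairs}}
\author{Claude}
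\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Résumé.} Nous classifions, pour tout nombre premier $p$, les motifs supérieurs modulo $p$ des produits de restrictions de Weil de variétés de drapeaux d'idéaux. Pour $p$ impair et en caractéristique nulle, nous étendons la classification à toutes les variétés projectives homogènes sous un groupe semi-simple. Il en résulte que la dichotomie de De Clercq vaut alors pour tous les groupes absolument simples.

\medskip
\textbf{Abstract.} For every prime $p$, we classify the mod $p$ upper motives of arbitrary products of Weil transfers of varieties of flags of ideals. The answer is a unique factorization theorem modulo the relative Brauer group. For odd $p$ and in characteristic zero, we extend the classification to all projective homogeneous varieties under all semisimple groups, in terms of Tits algebras and Rost invariants. As a consequence, De Clercq's dichotomy for groups of inner type $A_n$ then holds for all absolutely simple groups.
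\end{quote}

\section{Introduction}

We fix a prime $p$, a finite field $\mathbb{F}$ of characteristic $p$ and a base field $F$. The upper motive of a projective homogeneous variety $X$, with coefficients in $\mathbb{F}$, is written $U(X)$. De Clercq \cite{DC1} classified these motives for absolutely simple groups of inner type $A_n$, extending a theorem of Amitsur \cite{Am}. For products of such groups he obtained criteria in \cite{DC2} in two cases: products of classical Severi-Brauer varieties, and products in which the degrees, the exponents and the dimensions of the ideals are constant. He also showed there that the subgroup generated by the algebras is not an invariant in general. Later work compares motives through isotropy over all field extensions \cite{DC3,DKQ}, or compares two simple groups of the same type \cite{DG}. We remove the simplicity assumption from the classification and, at odd primes, the assumption on the type.

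A \emph{$p$-extension} is a subextension of a finite Galois extension of $p$-power degree. For a $p$-primary Brauer class $\alpha$, let $X(p^k;\alpha)$ be the variety of right ideals of reduced dimension $p^k$ in an algebra of class $\alpha$ and of degree larger than $p^k$. A \emph{Severi-Brauer product} is a variety
$$X=\prod_{i}R_{L_i/F}\,X(p^{k_i};\alpha_i),$$
where the $L_i/F$ are $p$-extensions, the $\alpha_i\in\Br(L_i)$ are $p$-primary and $R$ is the Weil transfer. We call $k_i$ the \emph{level} of the $i$-th factor. For an extension $N/F$, let $\Br_X(N)\subset\Br(N)$ be generated by the classes $\cores_{P/N}(p^{k_i}\alpha_i)_P$, where $P$ runs over the field factors of the algebras $L_i\otimes_FN$.

We say that $X$ is \emph{reduced} if no factor of positive level is isotropic over the function field of the product of $R_{L_i/F}X(1;p^{k_i}\alpha_i)$ with the other factors. This is decided by formula (\ref{IR}) below. If a factor fails the test, replacing it by $R_{L_i/F}X(1;p^{k_i}\alpha_i)$ does not change $U(X)$. Every Severi-Brauer product can thus be made reduced.

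\begin{theo}\label{thA}
Let $p$ and $F$ be arbitrary. Let $X$ and $Y$ be reduced Severi-Brauer products, with data $(L_i,k_i,\alpha_i)$ and $(L'_j,k'_j,\alpha'_j)$. Then $U(X)\simeq U(Y)$ if and only if the following conditions hold:
\begin{enumerate}
\item[1)] $\Br_X(N)=\Br_Y(N)$ whenever $N$ is one of the fields $L_i$, $L'_j$;
\item[2)] there are a bijection $i\mapsto j$ between the factors of positive level and $F$-isomorphisms $L_i\simeq L'_j$, such that $k_i=k'_j$ and such that $\alpha_i$ and $\alpha'_j$ generate the same subgroup of $\Br(L_i)/\Br_X(L_i)$.
\end{enumerate}
\end{theo}

Isomorphism of upper motives can be tested over a $p$-special closure of $F$, where every finite separable extension is a $p$-extension. Theorem \ref{thA} therefore covers, in any characteristic, all products of Weil transfers of groups of inner type $A$. It also covers all classical groups without triality if $p$ is odd, and all semisimple groups if $p\geq7$.

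For the remaining groups, invariants of degree three are needed. In \S\ref{upper} we put a projective homogeneous variety $X$ in a \emph{normal form}. We attach to it a Severi-Brauer product $X^\flat$ built from Tits algebras, and finite groups $\rho_X(E)\subset H^3(E):=H^3(E,\mathbb{Q}_p/\Z_p(2))$ generated by corestrictions of Rost invariants.

\begin{theo}\label{thB}
Let $p$ be odd and let $F$ be $p$-special of characteristic $0$. Let $X$ and $Y$ be projective homogeneous varieties under arbitrary semisimple groups, in normal form. Then $U(X)\simeq U(Y)$ if and only if the following conditions hold:
\begin{enumerate}
\item[1)] $U(X^\flat)\simeq U(Y^\flat)$, which is decided by theorem \ref{thA};
\item[2)] $\rho_X(E)=\rho_Y(E)$ for the finitely many test fields $E$ of \S\ref{upper};
\item[3)] if $p=3$, there are a bijection $i\mapsto j$ between the factors $R_{L_i/F}X_8(G_i)$ of $X$ and $R_{L'_j/F}X_8(G'_j)$ of $Y$ with $G_i$, $G'_j$ of type $E_8$, and $F$-isomorphisms $L_i\simeq L'_j$, such that the Rost invariants of $G_i$ and $G'_j$ generate the same subgroup of $H^3(E)/\rho_X(E)$ for $E=L_i(X^\flat)$.
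\end{enumerate}
\end{theo}

Section \ref{gen} collects the results we use on algebras and exceptional groups, and section \ref{upper} those on upper motives. The proofs are in section \ref{main}. They rest on a unique factorization principle (proposition \ref{UF}), which takes the theorem of \cite{DC1} as one of its inputs. We end by extending the dichotomy of \cite{DC1} to all absolutely simple groups at odd primes (theorem \ref{dicho}). For $p=2$ that extension is false, and we make no claim about groups not covered by theorem \ref{thA}.

\section{Generalities on algebras and exceptional groups}\label{gen}

We refer to \cite{KMRT} for algebras and groups, and to \cite[\S101.B]{EKM} for $p$-special fields, that is, fields whose finite extensions all have $p$-power degree. A projective homogeneous variety is \emph{isotropic} if it has a zero-cycle of degree prime to $p$. Two such varieties are \emph{equivalent}, written $X\sim Y$, if each is isotropic over the function field of the other.

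A variety is isotropic exactly when it has a point over a $p$-special closure, and it is then rational over that closure. Hence passing to the function field of an isotropic variety affects neither isotropy nor the indices of $p$-primary algebras, and is injective on $p$-primary Galois cohomology. We use the following consequences without comment.
\begin{itemize}
\item Equivalent varieties are isotropic over the same extensions, and their function fields kill the same $p$-primary classes.
\item If $W$ is isotropic over $K(X)$ and over $K(Y)$, then $X\sim Y$ holds over $K$ if and only if it holds over $K(W)$.
\item A product is isotropic if and only if all its factors are. For a $p$-extension $L/K$, the variety $R_{L/K}Z$ is isotropic if and only if the $L$-variety $Z$ is.
\end{itemize}

\textbf{Index reduction.} Write $\nu(\beta)=v_p(\ind\beta)$. The variety $X(p^k;\alpha)$ is isotropic if and only if $\nu(\alpha)\leq k$. A variety of flags $X(d_1,\dots,d_s;A)$ is equivalent to $X(p^k;\alpha)$, where $k=v_p(\gcd(d_1,\dots,d_s))$ and $\alpha$ is the $p$-primary part of $[A]$.

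Let $X$ be a Severi-Brauer product and $M/F$ a subextension of the Galois closure of the $L_i$. A \emph{weight} $\psi$ over $M$ assigns an integer $\psi_P$ to each field factor $P$ of each $L_i\otimes_FM$. Equivalently, it is a character of $\prod R_{L_i/F}\Gm$ defined over $M$. Put
$$\alpha(\psi)=\sum_{i,P}\psi_P\cores_{P/M}(\alpha_i)_P,\qquad w(\psi)=\sum_{i,P}[P:M]\max(k_i-v_p(\psi_P),0).$$
For $X$, the index reduction formula of Merkurjev, Panin and Wadsworth \cite{MPW} says that for every $p$-primary $\beta\in\Br(F)$,
\begin{equation}\label{IR}
\nu(\beta_{F(X)})=\min_{M,\psi}\Big(v_p([M:F])+w(\psi)+\nu\big(\beta_M-\alpha(\psi)\big)\Big).
\end{equation}
A term vanishes exactly when $M=F$, each $\psi_P$ is divisible by $p^{k_i}$, and $\beta=\alpha(\psi)$. Applying this over an extension $N/F$, we get
\begin{equation}\label{ker}
\Br_X(N)=\ker\big(\Br(N)\{p\}\to\Br(N(X))\big).
\end{equation}

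\textbf{Exceptional groups.} Let $p$ be odd and let $G$ be an absolutely simple simply connected group over a $p$-special field $L$. If $G$ has type $A$, it is inner. Otherwise it is quasi-split, except possibly when $p=3$ and the type is ${}^3D_4$, $F_4$, $E_6$, $E_7$ or $E_8$, or when $p=5$ and the type is $E_8$. We call these six cases \emph{exceptional}. In these cases, the Tits indexes other than the anisotropic and quasi-split ones occur only for $p=3$. In Bourbaki's numbering their circled vertices are $\{2,4\}$ in type $E_6$, $\{7\}$ in type $E_7$ and $\{7,8\}$ in type $E_8$. In the first of these the Tits algebra has index $3$, and a group of type $E_7$ is never anisotropic. See \cite{Ti,DG}.

Assume now that the characteristic is $0$ and that $G$ is exceptional. By the Rost invariant $r(T)$ of a torsor $T$ we always mean its $p$-primary component. Let $\alpha\in\Br(L)$ be the class of the Tits algebra in type $E_6$. In the other types the Tits class is trivial and we put $\alpha=0$. If $M/L$ splits $\alpha$, then $G_M$ is the twist of the quasi-split simply connected group by a unique torsor \cite[\S1]{DG}. Its Rost invariant $r_G(M)\in H^3(M)$ is killed by $p$. Write $B(G)$ for the variety of Borel subgroups and $X_i(G)$ for the variety of maximal parabolic subgroups of type $i$. The following facts are known, for any extension $M/L$.

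\begin{enumerate}
\item[(F1)] $B(G)_M$ is isotropic if and only if $\alpha_M=0$ and $r_G(M)=0$ \cite{Ga,Ch5,Ch3}.
\item[(F2)] In type $E_6$, the variety $X_2(G)_M$ is isotropic if and only if $r_G$ vanishes over $M(X(1;\alpha))$. In this case $\ind\alpha_M\leq3$ \cite[\S\S8, 10]{GPS}.
\item[(F3)] In type $E_8$, for $p=3$ and $M$ a $3$-special field, $X_8(G)_M$ is isotropic if and only if $r_G(M)$ is a symbol (possibly zero). Otherwise $J_3(G_M)=(1,1)$ \cite[Table 10C]{GPS}, so that the upper motive of $B(G)_M$ has Poincaré polynomial $(1+t^4+t^8)(1+t^{10}+t^{20})$ \cite{PSZ}.
\end{enumerate}

In \cite{GPS}, fact (F2) is phrased with the $J$-invariant $(j_1,j_2)$: a group of type $E_6$ over a $3$-special field is isotropic if and only if $j_2=0$. To translate, note that if $r_G$ vanishes over $M(X(1;\alpha))$, then $B(G)\sim X(1;\alpha)$ over $M$. Their upper motives then have the same Poincaré polynomial, and the equality $(1-t^{3^{j_1}})(1+t^4+t^8)^{j_2}=1-t^{\ind\alpha_M}$ forces $j_2=0$. The converse is read off from the Tits indexes.

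In type $E_8$, the class $r_G$ is defined over any base field of characteristic $0$, and we shall use it in this generality.

\section{The theory of upper motives}\label{upper}

Motives of projective homogeneous varieties with coefficients in $\mathbb{F}$ satisfy the Krull-Schmidt theorem \cite{CM}, and $U(X)$ is the indecomposable summand of $M(X)$ with $\Ch^0\neq0$. We need three results of Karpenko \cite[Corollary 2.15, Theorem 3.5, Lemma 2.21]{Ka} and the theorem of De Clercq \cite[Theorem 1]{DC1}.
\begin{enumerate}
\item[(U1)] $U(X)\simeq U(Y)$ if and only if $X\sim Y$.
\item[(U2)] If $G$ is of inner type, each indecomposable summand of the motive of a projective $G$-homogeneous variety is a shift of the upper motive of such a variety.
\item[(U3)] Every summand of the motive of an anisotropic variety has rank divisible by $p$.
\item[(U4)] Anisotropic varieties $X(p^k;\alpha)$ and $X(p^l;\alpha')$ are equivalent if and only if $k=l$ and $\langle\alpha\rangle=\langle\alpha'\rangle$.
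\end{enumerate}
We write $\fX_G$ for the set of isomorphism classes of upper motives of projective $G$-homogeneous $F$-varieties.

\medskip
\textbf{Normal forms.} Let $p$ and $F$ be as in theorem \ref{thB}. A projective homogeneous variety is a product $X=\prod R_{L_i/F}Z_i$, where $Z_i$ is homogeneous under an absolutely simple simply connected $L_i$-group $G_i$. Discard the isotropic factors. By the list of Tits indexes, each remaining $Z_i$ may be replaced by an equivalent variety of one of four kinds:
\begin{enumerate}
\item[I.] $X(p^{k_i};\alpha_i)$, with $G_i$ of type $A$;
\item[II.] $B(G_i)$, with $G_i$ exceptional;
\item[III.] $X_2(G_i)$, with $p=3$, $G_i$ of type $E_6$ and $\alpha_i\neq0$;
\item[IV.] $X_8(G_i)$, with $p=3$ and $G_i$ of type $E_8$.
\end{enumerate}
In kinds II and III, $\alpha_i$ is the class attached to $G_i$ in \S\ref{gen}. Finally discard, one at a time, any factor of kind IV which is isotropic over the function field of the product of all the other factors. We call the result a \emph{normal form}. It has the same upper motive as the original variety.

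For $X$ in normal form, define $X^\flat$ by keeping the factors of kind I, replacing $Z_i$ by $X(1;\alpha_i)$ in kind II and by $X(3;\alpha_i)$ in kind III, and deleting the factors of kind IV. Let $X^\sharp$ be the product of the factors of kinds I, II and III. By (F1) and (F2), $X^\flat$ is isotropic over $F(X^\sharp)$, hence over $F(X)$.

For an extension $E/F$, let $\rho_X(E)\subset H^3(E)$ be generated by the classes $\cores_{M/E}r_{G_i}(M)$, where $i$ is of kind II or III and $M$ is a field factor of $L_i\otimes_FE$ which splits $\alpha_i$. The \emph{test fields} of theorem \ref{thB} are the fields $L(X^\flat_L\times X(1;\alpha))$, where $(L,\alpha)$ comes from a factor of kind II or III of $X$ or of $Y$.

\section{Main results}\label{main}

Suppose given, for each extension $K/F$, a class $\cC(K)$ of projective homogeneous $K$-varieties, and suppose that these classes are stable under base change. We say that $\cC$ is \emph{rigid} if the following hold for all $K$.
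\begin{enumerate}
\item[(R1)] Let $L/K$ be a $p$-extension and $W\in\cC(L)$. If $Z,Z'\in\cC(K)$ are anisotropic and equivalent over $K(R_{L/K}W)$, then they are equivalent over $K$.
\item[(R2)] If $Z\in\cC(K)$ is anisotropic and $L/K$ is cyclic of degree $p$, then $Z\not\sim R_{L/K}(Z_L)$.
\end{enumerate}
A \emph{$\cC$-product} over $K$ is a finite product of factors $R_{L/K}Z$, with $L/K$ a $p$-extension and $Z\in\cC(L)$. It is \emph{irredundant} if no factor is isotropic over the function field of the product of the others. Two factors $R_{L/K}Z$ and $R_{L'/K}Z'$ are \emph{similar} if $Z\sim Z'$ under some $K$-isomorphism $L\simeq L'$. Similar factors are equivalent.

\begin{prop}\label{UF}
Let $\cC$ be rigid. Two irredundant $\cC$-products are equivalent if and only if there is a bijection between their factors which matches similar factors.
\end{prop}

\begin{proof}
The condition is clearly sufficient. Let $X\sim Y$ be irredundant $\cC$-products over $K$, and let $\Omega/K$ be a Galois $p$-extension into which all the fields involved embed. We argue by induction on $[\Omega:K]$, for all $K$ at once.

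\emph{Step 1: a single factor on each side.} Let $X=R_{L/K}Z$ and $Y=R_{L'/K}Z'$, with $[L:K]\geq[L':K]$. Both $Z$ and $Z'$ are anisotropic, and there is nothing to prove if $L=K$. Every non-trivial $p$-extension of $K$ contains a cyclic extension $K_1/K$ of degree $p$. For such a $K_1$, the variety $X_{K_1}$ is described as follows. If $K_1$ embeds in $L$, it is the product of the $p$ transfers $R_{L/K_1}Z$ given by the $p$ embeddings. If not, it is a single transfer, along an extension of degree $[L:K]$.

Assume that $L'\neq K$ and take $K_1\subset L'$. Make $X_{K_1}$ and $Y_{K_1}$ irredundant by discarding factors. The factors of $Y_{K_1}$ are anisotropic, so one of them remains. By induction it is similar to a factor of $X_{K_1}$. Since $[L':K_1]<[L:K]$, the field $K_1$ embeds in $L$. We thus obtain a $K$-isomorphism $L\simeq L'$ under which $Z\sim Z'$.

Assume that $L'=K\neq L$ and take $K_1\subset L$. In the same way, some factor $R_{L/K_1}Z$ is similar to $Z'_{K_1}$. Hence $L=K_1$ and $Z\sim Z'_L$. This gives $Z'\sim R_{L/K}(Z'_L)$, which contradicts (R2).

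\emph{Step 2: the general case.} Write $X=X_1\times\dots\times X_m$ and $Y=Y_1\times\dots\times Y_n$. Fix $i$, and let $K'$ be the function field of the product of the factors of $X$ other than $X_i$. The variety $X_i$ is anisotropic over $K'$ and isotropic over $K'(Y)$. Let $j$ be the least index such that $X_i$ is isotropic over $K'(Y_1\times\dots\times Y_j)$, and put
$$K''=K'(Y_1\times\dots\times Y_{j-1}).$$
Then $X_i$ is anisotropic over $K''$ and isotropic over $K''(Y_j)$. Moreover $Y_j$ is isotropic over $K''(X_i)$, because this field contains $K(X)$. So $X_i$ and $Y_j$ are anisotropic and equivalent over $K''$.

The extension $K''/K$ is regular, so $\Omega K''/K''$ has the same Galois group as $\Omega/K$. By step 1, the factors $X_i=R_{L/K}Z$ and $Y_j=R_{L'/K}Z'$ are similar over $K''$, and the isomorphism $LK''\simeq L'K''$ comes from a $K$-isomorphism $L\simeq L'$. Thus $Z$ and $Z'$ are anisotropic and equivalent over $LK''$. This field is obtained from $L$ by successively passing to function fields of Weil transfers of members of $\cC$. Repeated use of (R1) gives $Z\sim Z'$ over $L$.

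Every factor of $X$ is therefore similar to a factor of $Y$, and conversely by symmetry. Distinct factors of an irredundant product are never similar, so this correspondence is a bijection.
\end{proof}

\begin{lem}\label{rigA}
The varieties $X(p^k;\alpha)$ with $p^k\alpha=0$ form a rigid class.
\end{lem}

\begin{proof}
If $W$ is in the class, then $\Br(K)\{p\}$ injects into $\Br(K(R_{L/K}W))$ by (\ref{ker}). So (R1) follows from (U4).

For (R2), let $Z=X(p^k;\alpha)$ be anisotropic and suppose that $Z\sim R_{L/K}(Z_L)$. Then $Z_L$ is anisotropic too, so that $\nu(\alpha)\geq\nu(\alpha_L)>k$. Apply (\ref{IR}) to $R_{L/K}(Z_L)$ and $\beta=\alpha$. For $M=K$, a weight is an integer $\psi$, and the corresponding term is at least $\nu((1-p\psi)\alpha)>k$. For $M=L$, a weight is a tuple $(\psi_1,\dots,\psi_p)$, and the term is
$$1+\sum_s\max(k-v_p(\psi_s),0)+\nu\Big(\big(1-\sum_s\psi_s\big)\alpha_L\Big).$$
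If some $\psi_s$ is prime to $p$, the first two summands add up to more than $k$. Otherwise the last one equals $\nu(\alpha_L)>k$. So $Z$ stays anisotropic over the function field of $R_{L/K}(Z_L)$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thA}]
Put $X^0=\prod_iR_{L_i/F}X(1;p^{k_i}\alpha_i)$ and define $Y^0$ likewise. We have $\Br_{X^0}=\Br_X$, and $X^0$ is isotropic over $F(X)$ since the exponent divides the index. By (\ref{ker}), condition 1) is necessary, so we assume it from now on. Then $p^{k'_j}\alpha'_j$ lies in $\Br_Y(L'_j)=\Br_{X^0}(L'_j)$ for all $j$, so $Y^0$ is isotropic over $F_0=F(X^0)$. By symmetry $X^0\sim Y^0$. Hence $X\sim Y$ holds over $F$ if and only if it holds over $F_0$.

Over $F_0$, the factors of level $0$ of $X$ and $Y$ are isotropic and can be discarded. What remains are $\cC$-products for the class of lemma \ref{rigA}. They are irredundant because $X$ and $Y$ are reduced. By proposition \ref{UF} and (U4), they are equivalent if and only if their factors can be matched so that $k_i=k'_j$, $L_i\simeq L'_j$ and $\langle\alpha_i\rangle=\langle\alpha'_j\rangle$ in $\Br(L_iF_0)$. Here we use that $F_0/F$ is regular to descend the field isomorphisms to $F$. The kernel of $\Br(L_i)\{p\}\to\Br(L_iF_0)$ is $\Br_X(L_i)$, so this is condition 2). We conclude by (U1).
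\end{proof}

For a single factor, being reduced is no restriction. If $L/F$ is a $p$-extension, the ring $\cH=\End(R_{L/F}\Gm)\otimes\Z_p$ acts on $\Br(L)\{p\}=H^2(F,R_{L/F}\Gm)\{p\}$.

\begin{cor}\label{simple}
Let $X=R_{L/F}X(p^k;\alpha)$ and $Y=R_{L'/F}X(p^l;\alpha')$ be anisotropic, where $L$ and $L'$ are $p$-extensions and $k\geq1$. Then $U(X)\simeq U(Y)$ if and only if $k=l$ and $\alpha'\in(\Z_p^\times+p^k\cH)\,\alpha$ under some $F$-isomorphism $L'\simeq L$.
\end{cor}

\begin{proof}
The ring $\cH$ is local, since a transitive permutation module of a $p$-group is indecomposable over $\Z_p$. Endomorphisms of $R_{L/F}\Gm$ are the same as weights $\psi$ over $L$, and $\psi$ sends $\alpha$ to $\alpha(\psi)$. Thus $\Br_X(L)=p^k\cH\alpha$. Let $\varepsilon:\cH\to\Z_p$ be the ring homomorphism given by restriction to the subtorus $\Gm$.

Suppose that $X$ is not reduced, that is, $\nu(\alpha)\leq k$ over $L(X^0)$. By (\ref{IR}) there are an extension $M/L$ of degree $p^e$ and a weight $\psi$ over $M$ such that $e+\nu(\alpha_M-p^k\alpha(\psi))\leq k$. So $p^{k-e}$ kills $\alpha_M-p^k\alpha(\psi)$. Taking the corestriction to $L$ gives
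$$p^k\alpha=h(p^k\alpha),\qquad h=p^{k-e}\operatorname{tr}_{M/L}(\psi)\in\cH.$$
As $p^k$ divides $\varepsilon(h)$, the element $h$ is not a unit, so $1-h$ is one. Hence $p^k\alpha=0$ and $X^0$ is isotropic. Then $X$ is isotropic as well, a contradiction.

So $X$ is reduced, and so is $Y$. Condition 2) of theorem \ref{thA} is the stated condition. It implies condition 1), because $\Z_p^\times+p^k\cH$ consists of units.
\end{proof}

From now on $p$ is odd and all fields have characteristic $0$.

\begin{lem}\label{torsor}
Let $L/K$ be a finite extension, $G_0$ an absolutely simple simply connected $L$-group and $T$ a $G_0$-torsor. Let $Z$ be a projective homogeneous $L$-variety which has a point over every extension trivializing $T$. Put $K'=K(R_{L/K}Z)$.
\begin{enumerate}
\item[1)] Every central simple $K$-algebra keeps its index over $K'$.
\item[2)] The kernel of $H^3(K)\to H^3(K')$ is contained in $\langle\cores_{L/K}r(T)\rangle$.
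\item[3)] Suppose that $p$ kills the Rost invariant of $G_0$. Let $H\subset G_0$ be a connected subgroup such that $r$ is not identically zero on torsors induced from $H$. If $Z$ has a point over every extension where $T$ is induced from $H$, then the kernel in 2) is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathbf{G}=R_{L/K}G_0$ and $\mathbf{T}=R_{L/K}T$. The variety $R_{L/K}Z$ is rational over $K(\mathbf{T})$, so in 1) and 2) we may replace $K'$ by $K(\mathbf{T})$.

Let $V$ be the Severi-Brauer variety of a central simple $K$-algebra $A$. Since $\mathbf{G}$ is simply connected, a theorem of Merkurjev \cite{Me} says that the forgetful map from $\mathbf{G}$-equivariant $K_0$ to ordinary $K_0$ is onto, for any smooth quasi-projective $\mathbf{G}$-variety. So the composite
$$K_0(V)=K_0^{\mathbf{G}}(\mathbf{T}\times V)\to K_0(\mathbf{T}\times V)\to K_0(V_{K(\mathbf{T})})$$
is onto. By Quillen's computation of $K_0(V)$, the map $K_0(A)\to K_0(A_{K(\mathbf{T})})$ is onto, which proves 1).

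Assertion 2) follows from Rost's theorem that $\cores_{L/K}r(T)$ generates the kernel of $H^3(K)\to H^3(K(\mathbf{T}))$ \cite[Part II, \S9]{GMS}.

For 3), consider the invariant $\theta=\cores\circ\,r$ of the group $R_{L/K}H$. It is non-zero: over $L$, the group $H$ is a direct factor of $R_{L/K}H$, and $\theta$ restricts to $r$ on this factor. Take a versal $R_{L/K}H$-torsor $S$, defined over a regular extension $\tilde K/K$, and let $T_S$ be the induced $G_0$-torsor over $L\tilde K$. The variety $\operatorname{Isom}(T_S,T)$ is a torsor under a twisted form of $G_0$, with Rost invariant $r(T)-r(T_S)$ \cite[Lemme 7]{Gi}. Wherever it is trivial, $Z$ has a point.

Let $c\in H^3(K)$ vanish over $K'$. Applying 2) over $\tilde K$ to this torsor, we find an integer $m$ such that
$$c-m\cores_{L/K}r(T)+m\,\theta(S)=0\quad\text{in }H^3(\tilde K).$$
An invariant which vanishes on a versal torsor is zero \cite[Part I, Theorem 12.3]{GMS}. So the same relation holds for every torsor in place of $S$. The trivial torsor gives $c=m\cores_{L/K}r(T)$, and then $m\theta=0$. Thus $p$ divides $m$ and $c=0$.
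\end{proof}

Part 3) applies in two situations with $p=3$.
\begin{itemize}
\item Let $Z=X_8(G)$ with $G$ of type $E_8$. Take for $G_0$ the split group, for $T$ the torsor defining $G$, and for $H$ the subgroup of type $E_6$ of a Levi subgroup.
\item Let $Z=X_2(G)$ with $G$ of inner type $E_6$, and suppose that its Tits algebra is equivalent to a division algebra $D$ of degree $3$. By \cite{Ti} there is a group $G_0$ with the same Tits class, with circled vertices $\{2,4\}$ and with anisotropic kernel $\mathrm{SL}_1(D)\times\mathrm{SL}_1(D)$. As the Tits classes agree, $G$ is the twist of $G_0$ by a $G_0$-torsor $T$. Take for $H$ one factor $\mathrm{SL}_1(D)$.
\end{itemize}
In both cases $H$ lies in a parabolic subgroup of the type of $Z$ and has Rost multiplier $1$ in $G_0$. The $3$-primary Rost invariants of $H$ and of $G_0$ both have order $3$ \cite[Part II]{GMS}.

\begin{prop}\label{kernel}
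Let $X$ be in normal form and let $E/F$ be an extension over which $X^\flat$ is isotropic. Then $p$-primary Brauer classes over $E$ keep their index over $E(X)$, and the kernel of $H^3(E)\to H^3(E(X))$ is $\rho_X(E)$. The same holds with $E(X^\sharp)$ in place of $E(X)$.
\end{prop}

\begin{proof}
The variety $X_E$ is the product of the varieties $R_{M/E}(Z_i)_M$, where $M$ runs over the field factors of the $L_i\otimes_FE$. We adjoin their function fields one after the other. Those of kind I are isotropic and have no effect. By the assumption on $E$, we have $(\alpha_i)_M=0$ in kind II and $\ind(\alpha_i)_M\leq3$ in kind III. So lemma \ref{torsor} applies to all the other factors, and its part 1) gives the claim on indices. Applied over the fields $M$, this claim shows that the indices of the $(\alpha_i)_M$ do not change during the process.

Consider a factor of kind II, or of kind III with $(\alpha_i)_M=0$. Then $(Z_i)_M\sim B(G_i)_M$. By (F1) and part 2) of the lemma, the kernel at this step is generated by the image of $\cores_{M/E}r_{G_i}(M)$. For a factor of kind III with $\ind(\alpha_i)_M=3$, or of kind IV, the kernel at this step is trivial by part 3). The total kernel is therefore $\rho_X(E)$, with or without the factors of kind IV.
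\end{proof}

The factors of kind IV are invisible in proposition \ref{kernel}. We control them by counting Tate summands, a method used for these groups in \cite{GPS}.

\begin{prop}\label{E8}
Let $p=3$. For groups $G$ and $G'$ of type $E_8$ over a field $K$, anisotropic varieties $X_8(G)$ and $X_8(G')$ are equivalent if and only if $\langle r_G(K)\rangle=\langle r_{G'}(K)\rangle$. Moreover the varieties $X_8(G)$ form a rigid class.
\end{prop}

\begin{proof}
Put $Z=X_8(G)$. Let $E/K$ be a $3$-special extension such that $Z_E$ is isotropic and $r_G(E)\neq0$. The anisotropic kernel of $G_E$ then has type $E_6$. We claim that the Tate summands of $M(Z_E)$ have generating polynomial
\begin{equation}\label{tate}
\tau(t)=(1+t)(1+t^{28}+t^{56}).
\end{equation}
The Schubert cells of $Z$ are indexed by the $240$ roots. The cell of a root $\beta$ has dimension $29-\operatorname{ht}\beta$ if $\beta>0$, and $28-\operatorname{ht}\beta$ if $\beta<0$. By \cite{CGM,Br}, $M(Z_E)$ is a sum of shifted motives of flag varieties of the anisotropic kernel, one for each orbit of $W(E_6)$ on the roots. A fixed root contributes a Tate motive, shifted by the dimension of its cell. The other orbits give anisotropic varieties, which have no Tate summand. The fixed roots are $\pm\tilde\beta$, $\pm(\tilde\beta-\beta_8)$ and $\pm\beta_8$, where $\tilde\beta$ is the highest root and $\beta_8$ is the eighth simple root. They give the shifts $0,1,28,29,56,57$, which proves (\ref{tate}).

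For the first assertion we may assume that $K$ is $3$-special. If the Rost invariants generate the same group, the varieties are equivalent by (F3). Conversely, assume that $Z\sim X_8(G')$, and let $E$ be a $3$-special closure of $K(B(G'))$. Then $Z_E$ is isotropic, and $U(Z)_E$ is a sum of Tate motives by (U1). Suppose that $r_G(E)\neq0$. By (U2), $M(Z)$ is a sum of shifts of $U(Z)$ and of $U(B(G))$. The latter has no Tate summand over $E$, since $B(G)_E$ is anisotropic. By (F3), the polynomial $1+t^{10}+t^{20}$ therefore divides $P(t)-\tau(t)$, where
$$P(t)=\frac{(1-t^{20})(1-t^{24})(1-t^{30})}{(1-t)(1-t^6)(1-t^{10})}$$
is the Poincaré polynomial of $Z$. But a primitive $30$-th root of unity is a root of $P$ and of $1+t^{10}+t^{20}$, and not of $\tau$. So $r_G(E)=0$, and $r_G(K)\in\langle r_{G'}(K)\rangle$ by part 2) of lemma \ref{torsor}. The first assertion follows by symmetry.

Property (R1) follows from the first assertion and part 3) of lemma \ref{torsor}. For (R2), let $K$ be arbitrary again. Suppose that $Z$ is anisotropic and equivalent to $W=R_{L/K}(Z_L)$, with $L/K$ cyclic of degree $3$. Let $E$ be a $3$-special closure of $K(Z)$. By part 3) of lemma \ref{torsor} we have $r_G(E)\neq0$, so (\ref{tate}) holds over $E$.

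By (U3), the rank of $U(Z)$ is divisible by $3$, and so is the rank of every non-Tate indecomposable summand of $M(Z_E)$. As $U(Z)_E$ has a Tate summand, it has at least three. Only two of the shifts in (\ref{tate}) are divisible by $3$. So $U(Z)_E$, and hence $M(W_E)$, has a Tate summand whose shift $i$ is prime to $3$. This gives cycles $a\in\Ch^i(W_E)$ and $b\in\Ch_i(W_E)$ with $\deg(ab)=1$.

Over a separable closure, $\Ch(\overline W)=\Ch(\overline Z)^{\otimes3}$. The algebra $L\otimes_KE$ is a field, and a generator $\sigma$ of its Galois group over $E$ permutes the three factors cyclically. As $i$ is prime to $3$, it fixes no product of Schubert classes of codimension $i$. The invariant class $\bar a$ is thus of the form $c+\sigma c+\sigma^2c$. Then $\deg(ab)=3\deg(c\bar b)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thB}]
Assume that $X\sim Y$. Then $Y^\flat$ is isotropic over $F(X)$. This is a condition on the indices of Brauer classes over the fields $L'_j(X)$. Proposition \ref{kernel}, applied to $E=L'_j(X^\flat)$, shows that $Y^\flat$ is already isotropic over $F(X^\flat)$. By symmetry, 1) holds. The fields $E(X)$ and $E(Y)$ kill the same classes, so the same proposition gives
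\begin{equation}\label{rho}
\rho_X(E)=\rho_Y(E)\quad\text{whenever $X^\flat_E$ is isotropic.}
\end{equation}
In particular 2) holds. It remains to show that, under 1) and 2), the relation $X\sim Y$ is equivalent to 3).

We first prove that $X^\sharp\sim Y^\sharp$. By 1), the variety $Y^\flat$ is isotropic over $F(X^\sharp)$, and so are the factors of $Y$ of kind I. Take a factor $R_{L/F}Z$ of $Y$ of kind II or III, with group $G$, class $\alpha$ and test field $E$. Since $E$ is itself a field factor of $L\otimes_FE$, we have $r_G(E)\in\rho_Y(E)=\rho_X(E)$. By proposition \ref{kernel}, $r_G$ vanishes over $E(X^\sharp)$. Put $N=L(X^\sharp)$. As $X^\flat_N$ is isotropic, $r_G$ already vanishes over $N(X(1;\alpha))$. In kind III, (F2) shows that $Z_N$ is isotropic. In kind II we have $\alpha_N=0$, because $Y^\flat_N$ is isotropic. So $r_G(N)=0$, and $Z_N$ is isotropic by (F1). Thus $Y^\sharp$ is isotropic over $F(X^\sharp)$. The converse is symmetric, since by 1) one may use $Y^\flat$ instead of $X^\flat$ in the test fields.

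Consequently $X\sim Y$ holds if and only if the products of the factors of kind IV are equivalent over $F(X^\sharp)$. These products are irredundant over $F(X^\sharp)$, by the definition of a normal form. By propositions \ref{UF} and \ref{E8}, they are equivalent if and only if their factors can be matched so that $L_i\simeq L'_j$ and the Rost invariants generate the same subgroup of $H^3(L_i(X^\sharp))$. Put $E=L_i(X^\flat)$. The group $H^3(L_i(X^\sharp))$ injects into $H^3(E(X^\sharp))$, and the kernel of $H^3(E)\to H^3(E(X^\sharp))$ is $\rho_X(E)$. So this is condition 3).
\end{proof}

\begin{theo}\label{dicho}
Let $p$ be odd, and let $G$ and $G'$ be absolutely simple groups of arbitrary types over a field $F$ of characteristic $0$. If $\fX_G$ and $\fX_{G'}$ have a non-Tate motive in common, then $\fX_G=\fX_{G'}$.
\end{theo}

\begin{proof}
In every Tits index occurring over a $p$-special field, the set of circled vertices is stable under all automorphisms of the Dynkin diagram. So every $G$-homogeneous variety over a $p$-special closure of $F$ is equivalent to one defined over $F$, and we may assume that $F$ is $p$-special. Let $X\sim Y$ be anisotropic varieties in normal form, homogeneous under $G$ and $G'$. Let $\alpha$ and $\alpha'$ be the associated Brauer classes, and put $V=X(1;\alpha)$. If $G$ is exceptional, the non-Tate members of $\fX_G$ are $U(B(G))$ and at most one more, of kind III or IV. We go through the cases, up to exchanging $X$ and $Y$.

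\emph{$X$ is of kind IV.} By theorem \ref{thB}, $Y$ is of kind IV and $\langle r_G(F)\rangle=\langle r_{G'}(F)\rangle$. So $B(G)\sim B(G')$ by (F1), and $\fX_G=\fX_{G'}$.

\emph{$X$ is of kind III.} By (F2) and (\ref{rho}), $\rho_Y(F(V))=\rho_X(F(V))\neq0$. So $Y$ is of kind II or III, $\alpha'\in\langle\alpha\rangle$ and $r_{G'}(F(V))\neq0$. By (\ref{ker}), the field $E=F(X^\flat)$ does not split $\alpha$, whence $\rho_Y(E)=\rho_X(E)=0$. If $E$ split $\alpha'$, we would get $r_{G'}(E)=0$. This would force $r_{G'}(F(V))=0$, since $X^\flat$ is isotropic over $F(V)$. So $\alpha'_E\neq0$. As $Y^\flat\sim X^\flat$, it follows that $Y$ is of kind III, and that $\langle\alpha'\rangle=\langle\alpha\rangle$. Then $B(G)\sim X\times V\sim Y\times V\sim B(G')$, and $\fX_G=\fX_{G'}$.

\emph{Both are of kind I.} This is the dichotomy of \cite{DC1}, which follows from (U4).

\emph{$X$ is of kind II and $Y$ of kind I.} We have $B(G)\sim Y=Y^\flat\sim X^\flat=V$. So $\langle\alpha'\rangle=\langle\alpha\rangle\neq0$ by (U4), and $G$ has type $E_6$. By (F1) and (F2), $X_2(G)$ is isotropic and $\ind\alpha=3$. Both sets consist of $U(V)$ and the Tate motive.

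\emph{Both are of kind II.} Then $B(G)\sim B(G')$, and $\langle\alpha\rangle=\langle\alpha'\rangle$ because $X^\flat\sim Y^\flat$. If $\alpha\neq0$, both groups have type $E_6$. By (F1) and (F2), $X_2(G)_M$ is isotropic if and only if $B(G)$ is isotropic over $M(V)$, and likewise for $G'$. So $X_2(G)\sim X_2(G')$ and we are done.

If $\alpha=0$, then $\langle r_G(F)\rangle=\langle r_{G'}(F)\rangle$ by (\ref{rho}). We are done unless $p=3$ and one of the groups, say $G$, is anisotropic of type $E_8$. In that case $r_{G'}(F)$ is not a symbol, by (F3). The quasi-split simply connected groups of types ${}^3D_4$, $F_4$, $E_6$ and $E_7$ embed with Rost multiplier $1$ in the subgroup $E_7$ of the split group $E_8$. The Rost invariants of their torsors are thus Rost invariants of isotropic groups of type $E_8$, hence symbols. So $G'$ has type $E_8$, and $X_8(G)\sim X_8(G')$ by (F3).
\end{proof}

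Theorem \ref{dicho} fails for $p=2$. Consider the compact real groups $\mathrm{SO}_5$ and $\mathrm{SO}_7$. Their quadratic forms are neighbours of the same $3$-fold Pfister form, so the two quadrics have the same upper motive. This is the only non-Tate upper motive of $\mathrm{SO}_7$, since this group splits as soon as it is isotropic. The function field of the Borel variety of $\mathrm{SO}_5$ splits Hamilton's quaternions, while those of the quadrics do not. So $\mathrm{SO}_5$ has a second non-Tate upper motive.

\end{document}
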